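# Sharp limits on the transverse τ polarization in $B\to\tau\nu_\tau\gamma$ and $B_c\to\tau\nu_\tau\gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how large the T-odd transverse τ polarization $P_T$ can be in radiative leptonic $B$ and $B_c$ decays. For arbitrary complex vector, axial, scalar and pseudoscalar couplings and arbitrary form factors, its allowed range at each Dalitz point is exactly $|P_T|\le 2\sqrt{\eta(1-\eta)}$, where $\eta$ is fixed by measurable rates. For $E_\gamma>1$ GeV, an $n\sigma$ signal with efficiency $\epsilon$ therefore needs at least $1.7\times10^7\,n^2/\epsilon$ charged $B$ mesons. We also include the tensor interaction and maximize the averaged polarization in closed form. With leading-order nonrelativistic $B_c$ form factors, the maxima are 0.44, 0.40 and 0.22 for a new right-handed, pseudoscalar or tensor coupling, and 0.88 for all couplings together. The value 0.37 is possible with no change in the $B_c\to\tau\nu_\tau$ rate.

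## 1 Introduction

A complex pseudoscalar coupling in $b\to q\tau\bar\nu$ ($q=u,c$) would be a source of CP violation beyond the CKM mechanism, but the decay $B_q\to\tau\nu$ measures only the modulus of its amplitude. An additional photon exposes the phase through the correlation

$$P_T\propto \vec s_\tau\cdot(\vec k\times\vec p_\tau),\tag{1}$$

where $\vec k$ and $\vec p_\tau$ are the photon and τ momenta in the meson rest frame.

Following the work on $K\to\mu\nu\gamma$ [1], Geng, Lih and Wu [2] studied this observable for $B_u$ ($B_c$). They obtained values up to 0.033 (0.033), 0.58 (0.67) and 0.16 (0.02) in left-right, three-Higgs-doublet and R-parity violating models. Chang, Giri, Mohanta and Wang [3] pointed out that the Higgs estimate omits the effect of the new coupling on the rate. Scanning over the Higgs mass in a quark model, they found 15–23% for the averaged $B_c$ polarization. All these numbers depend on particular form factors and couplings. The tensor interaction, considered for kaons in Ref. [4], is absent from both analyses.

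In this paper we replace such estimates by attainable bounds. The main result, Eq. (18), covers every theory of the class studied in Refs. [2, 3] and uses no form factor input. It leads to a limit on the sensitivity of any measurement of $P_T$. Positivity has been used to bound T-odd effects in other processes [5], but to our knowledge the limits below are new.

In section 2 we derive the amplitudes for all dimension-six interactions and bound the effect of final state interactions. In section 3 we prove the general limit and find the maxima in the individual models. Section 4 contains our conclusions.

## 2 Lepton polarization in $B_q\to\tau\nu_\tau\gamma$

The general dimension-six interaction with a left-handed neutrino is

$$\mathcal L=-2\sqrt2G_FV_{qb}\Big[\bar q\gamma^\mu(g_LP_L+g_RP_R)b\;\bar\tau\gamma_\mu P_L\nu+\tfrac12\bar q(g_S+g_P\gamma_5)b\;\bar\tau P_L\nu+g_T\,\bar q\sigma^{\mu\nu}P_Lb\;\bar\tau\sigma_{\mu\nu}P_L\nu\Big]+\text{h.c.}\tag{2}$$

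In the standard model $g_L=1$ and the other couplings vanish. We treat $B_q^-$ decay. For $B_q^+$ the couplings are conjugated, and the tree-level $P_T$ changes sign.

Let $M$ and $f$ be the meson mass and decay constant, $m$ the τ mass, and $r=m^2/M^2$. The nonradiative width is

$$\Gamma_{\tau\nu}=|a|^2\Gamma_0,\qquad a=g_L-g_R+\frac{M^2g_P}{m(m_b+m_q)},\tag{3}$$

with $\Gamma_0=G_F^2|V_{qb}|^2f^2M^3r(1-r)^2/8\pi$. The quantity $a$ corresponds to $1+\Delta_P+\Delta_A$ of Ref. [2].

Let $p$ be the meson momentum and $\varepsilon_\perp=\varepsilon^*-k\,(p\cdot\varepsilon^*)/(p\cdot k)$. Up to a phase, the amplitude for photon helicity $h=\pm$ is

$$\mathcal M_h=\sqrt2eG_FV_{qb}f\;\bar u\Big[am\Big(\frac{p\cdot\varepsilon^*}{p\cdot k}-\frac{2p_\tau\cdot\varepsilon^*+\not\varepsilon^*\!\not k}{2p_\tau\cdot k}\Big)+b_h\not\varepsilon_\perp+t_h\frac{m}{M^2}\not\varepsilon_\perp\!\not p\Big]P_Lv,\tag{4}$$

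where

$$b_\mp=g_LF_\mp-g_RF_\pm,\qquad t_h=4g_TT_h/\sqrt r .\tag{5}$$

The first two terms are the usual inner bremsstrahlung and structure-dependent parts [6]. The scalar density does not contribute, by parity. Gauge invariance fixes the matrix element of the pseudoscalar density, which therefore enters only through $a$. A chiral tensor is determined by its $0i$ components, and rotational symmetry about $\vec k$ makes these proportional to $\varepsilon_\perp^i$. This gives the third term. The form factors $F_\pm$ and $T_\pm$ are real functions of the photon energy.

We use the variables

$$x=\frac{2p\cdot k}{M^2},\qquad z=1-x,\qquad\lambda=\frac{p_\tau\cdot k}{p\cdot k},\qquad \rho=\frac rz,\tag{6}$$

with $r\le z\le1$ and $\rho\le\lambda\le1$.

It is easiest to evaluate Eq. (4) in the τ rest frame. Take the photon, of energy $\omega$, along the third axis. Take the antineutrino, of energy $E$, in the 1–3 plane at polar angle $\theta$, and put $s=\sin\frac\theta2$, $c=\cos\frac\theta2$. Then $2mE=M^2(z-r)$, $m\omega=\lambda\,p\cdot k$ and $2E\omega s^2=(1-\lambda)\,p\cdot k$. Hence

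$$S^2\equiv(z-r)s^2=\frac{r(1-\lambda)}\lambda,\qquad C^2\equiv(z-r)c^2=z-\frac r\lambda .\tag{7}$$

In the chiral basis, $u=\sqrt m\,(\xi,\xi)$ and $P_Lv=\sqrt{2E}\,(\chi,0)$ with $\chi=(-s,c)$. Between $\xi^\dagger$ and $\chi$ one replaces $\not A\to A^0+\vec\sigma\cdot\vec A$ and $\not A\!\not B\to(A^0-\vec\sigma\cdot\vec A)(B^0+\vec\sigma\cdot\vec B)$. We choose $\vec\varepsilon_\pm^{\,*}=(1,\mp i,0)/\sqrt2$, so that $p_\tau\cdot\varepsilon^*=0$ and $p\cdot\varepsilon^*=-\sqrt2Esc$. The three terms of Eq. (4) then give $2\sqrt{Em}\,\xi^\dagger$ times

$$\begin{array}{c|cc}&h=-&h=+\\ \hline a&\frac{z-r}x\,sc\,(s,-c)&\frac{z-r}x\,sc\,(s,-c)-(0,s)\\ b_h&(\lambda c,\,0)&-\big((1-\lambda)c,\,s\big)\\ t_h&\big(-rc,\,\lambda(z-r)sc^2\big)&(0,\,\lambda s)\end{array}\tag{8}$$

Multiplying by $\sqrt{z-r}$, we obtain the amplitudes for τ spin up and down along the photon:

$$\begin{aligned}\phi_{-\uparrow}&=C\,[aS^2/x+\lambda b_--rt_-],&\phi_{-\downarrow}&=-SC^2\,[a/x-\lambda t_-],\\ \phi_{+\uparrow}&=C\,[aS^2/x-(1-\lambda)b_+],&\phi_{+\downarrow}&=-S\,[a(C^2+x)/x+b_+-\lambda t_+].\end{aligned}\tag{9}$$

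Standard-model helicity amplitudes in another spin basis can be found in Ref. [7]. The decay distribution is

$$\frac{d^2\Gamma}{dx\,d\lambda}=\frac{\alpha\,\Gamma_0}{2\pi r(1-r)^2}\,x\,\Sigma,\qquad\Sigma=\sum_h\big(|\phi_{h\uparrow}|^2+|\phi_{h\downarrow}|^2\big).\tag{10}$$

The second axis points along $\vec k\times\vec p_\nu$, opposite to the direction in Eq. (1). Therefore

$$P_T\Sigma=-2\sum_h\mathrm{Im}(\phi_{h\uparrow}^*\phi_{h\downarrow}).\tag{11}$$

Inserting Eq. (9) and using Eq. (7) gives

$$P_T\Sigma=\frac{2SC}x\big[\lambda C^2J_--(1-\lambda)J_+\big],\qquad J_h=\mathrm{Im}\big[ab_h^*-r\,at_h^*+x\lambda\,b_ht_h^*\big].\tag{12}$$

For $t_h=0$, $\Sigma$ and $P_T\Sigma$ reproduce $A_0$ and $A_T$ of Ref. [2], up to a common factor, with $F_\mp=\mp xM(F_V\pm F_A)/2f$. The last term of $J_h$ shows that a tensor coupling can produce $P_T$ without any bremsstrahlung.

For $B_c$, the form factors can be calculated at leading order in the nonrelativistic expansion. There $\langle0|\bar c\,\Gamma b|B_c\rangle=\mathrm{Tr}[\Gamma\Pi]$ with $\Pi=-\frac i4f(\not p+M)\gamma_5$. Besides the eikonal term, emission from the quarks gives

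$$\frac{e}{2p\cdot k}\mathrm{Tr}\big[\Gamma(\mu_b\not k\!\not\varepsilon_\perp\Pi+\mu_c\Pi\not k\!\not\varepsilon_\perp)\big],\qquad\mu_i=\frac{Q_iM}{m_i}.$$

The matrix $\not k\!\not\varepsilon_\perp$ acts only on left-handed spinors for $h=+$, and only on right-handed ones for $h=-$. The traces needed are

$$\mathrm{Tr}[\gamma^\mu\!\not k\!\not\varepsilon_\perp\!\not p]=-4(p\cdot k)\varepsilon_\perp^\mu,\qquad\sigma_{\mu\nu}\mathrm{Tr}[\sigma^{\mu\nu}\!\not k\!\not\varepsilon_\perp]=-8\not\varepsilon_\perp\!\not k.$$

For $h=+$ one has $\not\varepsilon_\perp\!\not kP_L=x\not\varepsilon_\perp\!\not pP_L$. Bringing the point-like terms to the form (4) with the Dirac equation adds $-1$ to $F_\pm$. Thus

$$F_-=\mu_c-1,\qquad F_+=-\mu_b-1,\qquad T_+=\mu_b+\mu_c,\qquad T_-=0.\tag{13}$$

The $F_\pm$ agree with Ref. [3]. We take $M=m_b+m_c$ and $m_b/m_c=3.2$, which gives $F_-=1.80$, $F_+=-0.5625$ and $t_+=33.4\,g_T$.

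In the standard model the amplitudes (9) are real, and $P_T$ arises from final state interactions. These have been calculated for kaons [7, 8]. Here they can be bounded without knowing the form factors.

Fix $W^2=(p_\tau+k)^2$ and write the amplitude as $\phi+i\,\delta\phi$. Let $1+i\mathcal T$ be the scattering matrix of the system recoiling against the neutrino. Unitarity and T invariance give $2\,\mathrm{Im}A=\mathcal TA^*$ for the decay amplitudes $A$. At relative order $\alpha$ this reads

$$2\delta\phi=\mathcal T_C\phi+\mathcal T_XA_X^*,$$

where $\mathcal T_C$ is the real, symmetric tree-level Compton matrix and $X$ denotes the states τ + hadrons.

A real multiple of $\phi$ in $\delta\phi$ drops out of Eq. (11). Hence $P_T^2\Sigma\le|2\delta\phi-d\,\phi|^2$ for any real $d$. Choose $d$ midway between the extreme eigenvalues $d_1,d_2$ of $\mathcal T_C$ and integrate over the angle. The root mean square of $P_T$ is then at most $|d_1-d_2|/2+\|\mathcal T_X\|\sqrt{\mathcal R}$, where $\mathcal R$ is the ratio of the $\tau\nu$ + hadrons and $\tau\nu\gamma$ rates at this $W$.

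With $k_*$ the centre-of-mass momentum, each unpolarized cross section is $\sigma=(\pi/4k_*^2)\sum_J(2J+1)\,\mathrm{tr}\,\mathcal T^{J\dagger}\mathcal T^J$. Since $2J+1\ge2$, we have $d_1^2+d_2^2\le2k_*^2\sigma_C/\pi$ and $\|\mathcal T_X\|^2\le2k_*^2\sigma_X/\pi$. It follows that

$$\langle P_T^2\rangle_W^{1/2}\le k_*\sqrt{\sigma_C/\pi}+k_*\sqrt{2\mathcal R\,\sigma_X/\pi},\tag{14}$$

where $\sigma_C$ and $\sigma_X$ refer to $\gamma\tau\to\gamma\tau$ and $\gamma\tau\to\tau$ + hadrons. Dropping the negative $\sin^2\theta$ term of the Klein–Nishina formula and setting $y=m^2/W^2\ge r$ gives

$$k_*\sqrt{\sigma_C/\pi}\le\frac\alpha2\sqrt{(1-y)(1-y^2-2\ln y)}<9\times10^{-3}.\tag{15}$$

We have not evaluated the hadronic term of Eq. (14). Final state interactions cancel in the difference between $B_q^-$ and $B_q^+$ [2], and from now on we work at tree level.

## 3 Transverse τ polarization in non-standard theories

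We first consider all theories with $g_T=0$, leaving the form factors arbitrary. Equation (9) has the form $\phi_h=au_h+b_hv_h$, with real two-component vectors $u_h$ and $v_h$. A real rotation of the two spin components changes neither Eq. (10) nor Eq. (11). For each $h$, rotate $v_h$ onto the first axis. Then

$$\phi_h=(\psi_h,\;a\,w_h),\qquad w_h=\frac{v_{h\uparrow}u_{h\downarrow}-v_{h\downarrow}u_{h\uparrow}}{|v_h|},$$

and all dependence on the form factors lies in $\psi_h$.

For $h=+$, the numerator of $w_h$ is $SC(1-\lambda)/x$ and $|v_+|^2=(1-\lambda)[z(1-\lambda)+r]$. For $h=-$, the vector $v_-$ already lies along the first axis. Therefore

$$w^2\equiv w_-^2+w_+^2=\frac{S^2C^2}{x^2}\Big[C^2+\frac{1-\lambda}{z(1-\lambda)+r}\Big].\tag{16}$$

Define

$$\eta\equiv\frac{|a|^2w^2}\Sigma=\frac{\alpha\,xw^2}{2\pi r(1-r)^2}\;\frac{\Gamma_{\tau\nu}}{d^2\Gamma/dx\,d\lambda}.\tag{17}$$

This is a known kinematic function times a ratio of unpolarized rates. We have $\sum_h|\psi_h|^2=(1-\eta)\Sigma$, so $\eta\le1$. We also have $P_T\Sigma=-2\sum_hw_h\,\mathrm{Im}(\psi_h^*a)$. The Cauchy–Schwarz inequality now gives

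$$\boxed{\;|P_T|\le2\sqrt{\eta(1-\eta)}\;}\tag{18}$$

**Every value in this range is attained.** Take $\psi_h=\kappa e^{i\beta}aw_h$ with $\kappa^2=(1-\eta)/\eta$. Both rates are then independent of $\beta$, while $P_T=2\sqrt{\eta(1-\eta)}\sin\beta$. If $F_-^2\ne F_+^2$, Eqs. (3) and (5) show that $g_L$, $g_R$ and $g_P$ can produce any $a$ and $b_\pm$, and hence these $\psi_h$. So at a given interior Dalitz point, Eq. (18) is the only restriction that the two rates place on $P_T$.

The bound also holds in the presence of a massless right-handed neutrino with non-tensor couplings. Its amplitudes are the mirror images of Eq. (9), and they only add terms to the Cauchy–Schwarz sum.

To integrate over $x>x_0$, put $L=\ln(1/\rho)$. Partial fractions give $\int_\rho^1w^2d\lambda=rG/x^2$, where

$$G=z^2\Big[(1+2\rho)L-\frac{(1-\rho)(5+\rho)}2\Big]+\frac{1+2\rho+3\rho^2}{(1+\rho)^2}L-\frac{(1-\rho)(2+\rho)}{1+\rho}.$$

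Hence $\int\eta\,d\Gamma=K\Gamma_{\tau\nu}$, with

$$K=\frac{\alpha}{2\pi(1-r)^2}\int_{x_0}^{1-r}\frac{G\,dx}x.\tag{19}$$

Let $\Gamma_\gamma$ be the radiative width above the cut. Since $\eta(1-\eta)$ is concave,

$$\int P_T^2\,d\Gamma\le4K\Gamma_{\tau\nu}\Big(1-\frac{K\Gamma_{\tau\nu}}{\Gamma_\gamma}\Big).\tag{20}$$

Unless stated otherwise we take $E_\gamma>1$ GeV, with $r=0.1133$ for $B_u$ and $r=0.0802$ for $B_c$. Four-point Gaussian quadrature of Eq. (19) gives

$$K_u=1.87\times10^{-4},\qquad K_c=4.8\times10^{-4}.\tag{21}$$

These constants grow logarithmically as the cut is lowered.

Equation (20) limits any measurement of $P_T$, by the argument used for optimal observables [9]. The τ decay distribution is $(1+\vec P\cdot\vec H)\,d\mu$, where the polarimeter vector obeys $|\vec H|\le1$ and the normalized measure $d\mu$ is rotation invariant. Consider any event weight $O$, a sample of $N$ mesons, and an efficiency $\epsilon'$ that nowhere exceeds $\epsilon$.

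Compare with the hypothesis that $P_T=0$, keeping the in-plane polarization $\vec P_\parallel$ fixed. The shift in the summed weight and its variance under that hypothesis are

$$N\!\int\!\epsilon'\,O\,P_TH_T\,d\mu\,d\mathrm{Br}\qquad\text{and}\qquad N\!\int\!\epsilon'\,O^2(1+\vec P_\parallel\cdot\vec H)\,d\mu\,d\mathrm{Br}.$$

By Cauchy–Schwarz, the expected significance $n$ obeys

$$n^2\le\epsilon N\int d\mathrm{Br}\,P_T^2\int\frac{H_T^2\,d\mu}{1+\vec P_\parallel\cdot\vec H}.$$

At fixed $|\vec H|$, the angular average in the last integral is $\frac{|\vec H|^2}4\int_{-1}^1du\,(1-u^2)/(1-\gamma^2u^2)$ with $\gamma=|\vec P_\parallel||\vec H|\le1$. This is at most $1/2$. Therefore

$$n^2\le2\epsilon NK\,\mathrm{Br}(B_q\to\tau\nu).\tag{22}$$

Backgrounds and missing kinematic information can only lower $n$.

The measured $\mathrm{Br}(B_u\to\tau\nu)=(1.09\pm0.24)\times10^{-4}$ [10] lies below $1.6\times10^{-4}$ at two standard deviations, so

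$$N\ge1.7\times10^7\,n^2/\epsilon\qquad(B_u).\tag{23}$$

For the 4% efficiency of Ref. [2], this is $4\times10^8n^2$. That paper, which did not specify a photon cut, estimated $10^8n^2$ in its most favourable model. With this efficiency and our cut, the roughly $1.3\times10^9$ charged $B$ mesons of Belle and BaBar could not have given an expected signal above $1.8\sigma$, whatever the form factors and non-tensor couplings.

We turn to the averaged polarization $\bar P_T=\int P_T\,d\Gamma/\Gamma_\gamma$. Take $b_\pm$ and $t\equiv t_+$ constant and $t_-=0$. This holds for $B_c$ by Eq. (13). For $B_u$ it is an approximation corresponding to $F_{V,A}\propto1/E_\gamma$. Then

$$\int x\Sigma\,dx\,d\lambda=I|a|^2+I_S(|b_-|^2+|b_+|^2)+I_T|t|^2+2\,\mathrm{Re}\big[a(R_-b_-^*+R_+b_+^*)-(R_aa+R_bb_+)t^*\big],\tag{24}$$

$$\int xP_T\Sigma\,dx\,d\lambda=2\,\mathrm{Im}\big[a(N_-b_-^*-N_+b_+^*)+(rN_+a-N_tb_+)t^*\big].\tag{25}$$

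Each coefficient is the integral over $r<z<1-x_0$ of the function in the table below, where $\ell=L-1+\rho$. The T-even entries need only rational $\lambda$ integrals. For the T-odd entries, write $SC=\sqrt{rz}\,\Delta/\lambda$ with $\Delta=\sqrt{(1-\lambda)(\lambda-\rho)}$, and use

$$\int_\rho^1\frac\Delta\lambda\,d\lambda=\frac\pi2(1-\sqrt\rho)^2,\qquad\int_\rho^1\Delta\,d\lambda=\frac\pi8(1-\rho)^2,\qquad\int_\rho^1\lambda\Delta\,d\lambda=\frac\pi{16}(1+\rho)(1-\rho)^2.$$

| | Integrand | $B_u$ ($10^{-3}$) | $B_c$ ($10^{-3}$) |
|---|---|---|---|
| $I$ | $xr\ell+2r(1-r)z[(1+\rho)L-2(1-\rho)]/x$ | 30.73 | 47.68 |
| $I_S$ | $xz(1-\rho)^2(2+\rho)/6$ | 18.83 | 27.04 |
| $I_T$ | $xr(1-\rho)^2(1+2\rho)/6$ | 3.730 | 3.595 |
| $R_-$ | $rz[(1-\rho^2)/2-\rho L]$ | 2.280 | 3.116 |
| $R_+$ | $rz[(1-\rho^2)/2-\rho L]+xr\ell$ | 16.78 | 21.21 |
| $R_a$ | $r[(1-\rho)^2/2-r\ell]$ | 9.172 | 10.43 |
| $R_b$ | $xr(1-\rho)^2/2$ | 6.892 | 7.317 |
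| $N_-$ | $\pi z\sqrt{rz}\,(1-\sqrt\rho)^3(1+3\sqrt\rho)/8$ | 4.692 | 7.527 |
| $N_+$ | $\pi\sqrt{rz}\,(1-\sqrt\rho)^3(3+\sqrt\rho)/8$ | 13.95 | 23.29 |
| $N_t$ | $\pi x\sqrt{rz}\,(1-\rho)^3/16$ | 3.583 | 4.967 |

The table also shows that the constant $K$ is close to optimal. Take $t=0$, $b_\mp\propto\pm N_\mp$ real, and $a$ small and imaginary. Then $\int P_T^2d\Gamma\ge\Gamma_\gamma\bar P_T^2$. The ratio of $\Gamma_\gamma\bar P_T^2$ to $4K\Gamma_{\tau\nu}$ tends to $(N_-^2+N_+^2)/(I_S\,r\!\int G\,dx/x)$, which is 0.80 for $B_u$ and 0.78 for $B_c$.

When a single complex parameter $g$ is varied, the polarization has the form

$$\bar P_T=\frac{2\mathcal N\,\mathrm{Im}\,g}{D_0+2D_1\mathrm{Re}\,g+D_2|g|^2}.\tag{26}$$

Its maximum over the phase of $g$ is

$$\frac{2|\mathcal N|}{\sqrt{(D_0/|g|+D_2|g|)^2-4D_1^2}}.\tag{27}$$

This increases with $|g|$ until $|g|^2=D_0/D_2$, where it reaches

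$$\bar P_T^{\max}=\frac{|\mathcal N|}{\sqrt{D_0D_2-D_1^2}}.\tag{28}$$

### 3.1 Left-right symmetric models

The mixing of the two $W$ bosons generates $g_R$. Its size is the effective mixing angle times $V^R_{qb}/V_{qb}$, so it can be much larger than the angle itself. With $a=1-g_R$ and $b_\mp=F_\mp-g_RF_\pm$, we find for $B_c$

$$\bar P_T=\frac{-145.6\,\mathrm{Im}\,g_R}{131.2-46.0\,\mathrm{Re}\,g_R+216.7|g_R|^2}.\tag{29}$$

For small couplings, $\bar P_T\simeq-1.1\,\mathrm{Im}\,g_R$. The maximum is 0.44, at $|g_R|=0.78$. For any smaller limit on $|g_R|$, Eq. (27) gives the exact reach.

### 3.2 Multi-Higgs-doublet models

Charged Higgs exchange changes only $a$, for any number of doublets. With $\zeta=-F_+/F_-$, Eq. (28) becomes

$$\bar P_T^{\max}=\frac{|N_-+\zeta N_+|}{\sqrt{I\,I_S(1+\zeta^2)-(R_--\zeta R_+)^2}}.\tag{30}$$

The overall size of the form factors has dropped out. For $B_u$ this gives 0.20 at $\zeta=0$, which is the leading-power heavy-quark value [11], and 0.45 at $\zeta=0.5$.

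For $B_c$, Eq. (13) gives $\zeta=0.31$ and

$$\bar P_T=\frac{53.3\,\mathrm{Im}\,a}{96.2-12.6\,\mathrm{Re}\,a+47.7|a|^2},\qquad\bar P_T^{\max}=0.40.\tag{31}$$

The maximum occurs at $|a|^2=2.0$. It moves from 0.36 to 0.44 as $\zeta$ goes from 0.25 to 0.40.

The values 0.58 and 0.67 of Ref. [2] require $|a|^2>33$ and $|a|^2>44$, respectively. The first is excluded by the $B_u\to\tau\nu$ rate. The second is excluded by the $B_c$ lifetime, which conservatively gives $|a|^2<27.1$ [12]. At $a=1+6.7i$, Eq. (31) yields only 0.16.

A large polarization does not need such couplings. At $|a|=1$, where the $B_c\to\tau\nu$ rate has its standard-model value, Eq. (27) gives

$$\bar P_T=0.37\qquad\text{at}\qquad a=0.09+1.00\,i.$$

Using $a=1+4.35g_P$ [12], this corresponds to $g_P=-0.21+0.23i$. With $g_S=0$, Eqs. (2.3) and (2.4) of Ref. [12] show that $R_D$ is unchanged and $R_{D^*}$ shifts by only 2%.

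For the cut $E_\gamma>100$ MeV used in Ref. [3], the integrals are

$$(I,I_S,R_-,R_+,N_-,N_+)=(290.0,\ 38.20,\ 8.22,\ 31.88,\ 22.70,\ 54.51)\times10^{-3}.$$

The maximum is then 0.36, at $|a|=0.68$, above the 15–23% found in their scan. Our differential formulas agree with theirs. With their inputs, however, we obtain a standard-model branching ratio near $1\times10^{-4}$ rather than the quoted $3.4\times10^{-4}$, so the numbers should not be compared in detail.

### 3.3 Supersymmetric models without R-parity

Slepton exchange generates $g_S$ and $g_P$, while squark exchange shifts $g_L$. Dividing the amplitude by $g_L$, we recover Eqs. (30) and (31) with $a\to a/g_L$. The same maxima therefore hold for any tree-level combination of the two.

For small couplings, $\bar P_T\simeq0.41\,\mathrm{Im}(a/g_L)$ in $B_c$ decay. The coupling $\mathrm{Im}\,\Delta_P\simeq0.2$ behind the estimate 0.02 of Ref. [2] gives 0.08 with the form factors (13).

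### 3.4 Models with tensor interactions

Scalar leptoquarks can generate $g_T$, and Eq. (18) then does not apply. If $g_T$ is the only new coupling, we find for $B_c$

$$\bar P_T=\frac{-9.32\,\mathrm{Im}\,t}{131.2-12.6\,\mathrm{Re}\,t+3.595|t|^2},\qquad t=33.4\,g_T.\tag{32}$$

For small couplings, $\bar P_T\simeq-2.4\,\mathrm{Im}\,g_T$. The maximum is 0.22, at $|g_T|=0.18$.

Finally, let all couplings in Eq. (2) vary. The map to $(a,b_-,b_+,t)$ is onto, so the maximum of the ratio of Eq. (25) to Eq. (24) does not depend on the quark masses. Put $b_-'=b_-+0.115a$ and $t'=t-2.902a-2.035b_+$. In units of $10^{-3}$, Eq. (24) becomes

$$17.05|a|^2+27.04|b_-'|^2+12.15|b_+|^2+3.595|t'|^2,$$

apart from a residual term $-0.05\,\mathrm{Re}(ab_+^*)$ that is negligible at the accuracy quoted.

After rescaling the variables to unit norm, Eq. (25) is a real antisymmetric matrix. Its nonzero entries have moduli $n_{a-}=0.351$, $n_{a+}=0.352$, $n_{at}=0.239$ and $n_{+t}=0.751$. The largest $|\bar P_T|$ is the largest root $\Lambda$ of

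$$\Lambda^4-(n_{a-}^2+n_{a+}^2+n_{at}^2+n_{+t}^2)\Lambda^2+n_{a-}^2n_{+t}^2=0,\tag{33}$$

which is $\Lambda=0.88$. No experimental constraint has been imposed on this value.

## 4 Conclusions

We have found the exact range of the transverse τ polarization in $B_{u,c}\to\tau\nu\gamma$ for all non-tensor four-fermion interactions. It is fixed by the $B_q\to\tau\nu$ width and the unpolarized Dalitz density, with no form factor input. For $E_\gamma>1$ GeV and 4% efficiency, it implies that an $n\sigma$ signal needs at least $4\times10^8n^2$ charged $B$ mesons.

We have also given the polarization for the complete interaction (2). For $B_c$, its average can reach 0.44 in left-right models, 0.40 in multi-Higgs and R-parity violating models, 0.22 with a tensor coupling, and 0.88 in general. These four numbers use leading-order nonrelativistic form factors and will receive QCD and relativistic corrections. An average polarization of 0.37 is compatible with an unchanged $B_c\to\tau\nu$ rate, so the radiative mode can reveal a phase that the leptonic rate cannot detect.

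## References

[1] M. Kobayashi, T.-T. Lin and Y. Okada, hep-ph/9507225; G.-H. Wu and J. N. Ng, hep-ph/9610533; C. H. Chen, C. Q. Geng and C. C. Lih, hep-ph/9709447.

[2] C. Q. Geng, C. C. Lih and T. H. Wu, hep-ph/9905203.

[3] C.-H. Chang, A. K. Giri, R. Mohanta and G.-L. Wang, hep-ph/0204279.

[4] C. Q. Geng and S. K. Lee, Phys. Rev. D **51**, 99 (1995).

[5] A. De Rújula, J. M. Kaplan and E. de Rafael, Nucl. Phys. B **35**, 365 (1971); S. Groote and J. G. Körner, arXiv:1711.06432.

[6] J. Bijnens, G. Ecker and J. Gasser, Nucl. Phys. B **396**, 81 (1993).

[7] R. N. Rogalyov, hep-ph/0105187.

[8] G. Hiller and G. Isidori, hep-ph/9903284; V. V. Braguta, A. A. Likhoded and A. E. Chalov, hep-ph/0205203.

[9] D. Atwood and A. Soni, Phys. Rev. D **45**, 2405 (1992); M. Davier, L. Duflot, F. Le Diberder and A. Rougé, Phys. Lett. B **306**, 411 (1993).

[10] Particle Data Group, S. Navas et al., Phys. Rev. D **110**, 030001 (2024).

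[11] M. Beneke and J. Rohrwild, arXiv:1110.3228.

[12] S. Iguro, T. Kitahara and R. Watanabe, arXiv:2405.06062.
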